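\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand\CE{\mathcal{E}}
\newcommand\CL{\mathcal{L}}
\newcommand\CB{\mathcal{B}}
\newcommand\CR{\mathcal{R}}
\newcommand\reals{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\rmd{\mathrm{d}}
\newcommand\Pt{\widetilde{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{aspt}[thm]{Assumption}

\begin{document}
\title{Sharp Tail Asymptotics for Conditional Gaussian Models with Stochastic Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear observable whose damping rate depends on a hidden diffusion is a basic model of intermittent extreme events. Majda and Tong sorted its equilibrium tail into four types by the growth of moments. When the damping vanishes at a point, they could only place the tail between exponential and Gaussian. We show that one rate function $I$, computed from a principal eigenvalue, governs all four types. If the damping is nonnegative and stays away from its minimum at infinity, then $-\log\Prob(\|X\|>x)=I(x)+O(I(x)^{2/3})$, and the exponent $2/3$ is optimal. If the damping has a single well, we find an asymptotic equivalent of the probability itself. Both results hold in every dimension and without reversibility. The proofs write the moments as products of slowly varying Feynman--Kac resolvents.
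\end{abstract}

\section{Introduction}
Many observables in geophysics and engineering stay small for long periods and then burst. A common explanation is that their damping is controlled by an unresolved process, which occasionally makes it weak or negative. A simple model of this mechanism is
\begin{equation}\label{sys:gen}
\rmd X_t=-b(u_t)X_t\,\rmd t+\rmd W_t,\qquad \rmd u_t=h(u_t)\,\rmd t+\rmd B_t .
\end{equation}
The observable $X_t$ has dimension $d_X$, the hidden process $u_t$ has dimension $d_u$, the damping $b$ is scalar, and $W,B$ are independent Wiener processes. We have scaled the noise strength of $X_t$ to one. Let $\pi$ be the invariant law of $u_t$, and let $X$ have the equilibrium law of $X_t$. The frequency of extreme events is measured by
\[
G(x):=-\log\Prob(\|X\|>x).
\]

Majda and Tong \cite{MT} classified the tails of this model. Their Theorem 1.1 says that the tail is polynomial if $b$ takes negative values. For $b\ge0$, it is exponential if $b$ vanishes on an interval, between exponential and Gaussian if $b$ vanishes at a point, and Gaussian if $\inf b>0$. These types refer to the growth of moments. For instance, ``exponential'' means $\log\E\|X\|^{2p}\sim2p\log p$, which does not determine the order of $G$. In the intermediate case their upper and lower bounds do not match. The sharper results that we know of for nonnegative dampings concern other driving processes; see Section \ref{sec:earlier}.

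This paper gives one formula for $G$ that covers the four types, and determines how accurate it is.

\subsection{Main results in a simplified setting}
We first state the results in the setting of \cite[Theorem 1.1]{MT}, where $d_X=d_u=1$, $\gamma>0$ and
\begin{equation}\label{sys:OU}
\rmd X_t=-b(u_t)X_t\,\rmd t+\rmd W_t,\qquad \rmd u_t=-\gamma u_t\,\rmd t+\rmd B_t .
\end{equation}
Let $\lambda(q)$ be the lowest eigenvalue of $-\frac12\partial_u^2+\gamma u\partial_u+qb$ in $L^2(\pi)$, and let $\varphi_q>0$ be its normalized eigenfunction. Define $q(x)>0$ and $I(x)$ by
\begin{equation}\label{eqn:I}
\lambda(q(x))=\frac{q(x)^2}{2x^2},\qquad I(x)=\int_0^x\frac{q(y)}{y}\,\rmd y .
\end{equation}
The root $q(x)$ exists and is unique when $\langle\pi,b\rangle:=\int b\,\rmd\pi>0$, because $\lambda$ is concave, $\lambda(0)=0$ and $\lambda'(0)=\langle\pi,b\rangle$. We write $f\asymp g$ if $f/g$ eventually lies between two positive constants, and $f\sim g$ if $f/g\to1$.

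\begin{thm}\label{thm:simple}
In model \eqref{sys:OU}, let $b$ be any Lipschitz function with $\langle\pi,b\rangle>0$. Then $G(x)\asymp I(x)$ as $x\to\infty$. Moreover, the following hold, with constants $C\in(0,\infty)$.
\begin{enumerate}[i)]
\item If $b$ takes negative values, then $\Prob(|X|>x)\sim Cx^{-p_*}$, where $p_*$ is the positive zero of $\lambda$.
\item If $\inf b>0$, or if $b\ge0$ has a zero at which it is differentiable, then $G(x)\sim I(x)$.
\item If $b\ge0$ and $\liminf_{|u|\to\infty}b(u)>\inf b$, then $G(x)=I(x)+O(I(x)^{2/3})$.
\item If $b\geq0$ has a single well (Definition \ref{defn:well}), for example if it is convex and tends to infinity, then
\[
\Prob(|X|>x)\sim C\,\frac{x\,\langle\pi,\varphi_q\rangle}{q\sqrt{2-q\lambda'(q)/\lambda(q)}}\,e^{-I(x)},\qquad q=q(x).
\]
\end{enumerate}
\end{thm}

The statements for nonnegative dampings in the general model \eqref{sys:gen} are Theorems \ref{thm:log} and \ref{thm:exact}. They include dampings such as $u^2$ and $1+u^4$.

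The three nonnegative types of \cite{MT} now become explicit. Let $\mathsf e_\alpha$ be the lowest eigenvalue of $-\frac12\partial_y^2+|y|^\alpha$ on $\reals$.
\begin{itemize}
\item If $b$ vanishes on an interval, then $\lambda$ is bounded and $G(x)\sim\sqrt{2\lambda(\infty)}\,x$.
\item Suppose $b$ has one zero $u_*$, near which $b\sim k|u-u_*|^\alpha$, and $\liminf_{|u|\to\infty}b>0$. The bracketing recalled in Section \ref{sec:barrier} gives $\lambda(q)\sim\mathsf e_\alpha(kq)^{2/(\alpha+2)}$, so
\[
G(x)\sim\frac{\alpha+1}{\alpha+2}\,(2\mathsf e_\alpha)^{\frac{\alpha+2}{2\alpha+2}}\,k^{\frac1{\alpha+1}}\,x^{\frac{\alpha+2}{\alpha+1}} .
\]
\item If $\inf b>0$, then $G(x)\sim(\inf b)\,x^2$.
\end{itemize}

One would like a formula as in iv) to hold for every damping, or at least to have $G\sim I$ always. Both statements are false, and the error term in iii) is the best possible.

\begin{thm}\label{thm:sharp}
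Consider model \eqref{sys:OU} with any $\gamma>0$.
\begin{enumerate}[i)]
\item There is a Lipschitz $b$ with $\min b=0$, equal to $1$ outside a compact set, such that
\[
\limsup_{x\to\infty}\frac{G(x)-I(x)}{I(x)^{2/3}}>0 .
\]
\item There is a Lipschitz $b\ge0$ with exactly one zero such that $\limsup_{x\to\infty}G(x)/I(x)>1$.
\end{enumerate}
\end{thm}

\subsection{Moments as slowly varying products}
For $b\ge0$, the moment of order $2n$ is given by a product of $n$ Feynman--Kac resolvents, with potentials $2b,4b,\dots,2nb$. Replacing each resolvent by its principal eigenvalue leads to $I$. The resolvents do not commute, and the problem is to control this replacement.

We cut the product into $N$ blocks. On the logarithmic scale, changing the eigenfunction between two blocks costs $O(\sqrt n)$, and linearizing $\lambda$ inside the blocks costs $O(n/N^2)$ in total. The choice $N=n^{1/6}$ gives $n^{2/3}$. This loss does occur when the best place for $u_t$ alternates between the two sides of a barrier. With a single well there is no barrier, and the product follows the principal eigenfunction up to a convergent factor.

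\subsection{Connection to exponential functionals}\label{sec:earlier}
The conditional variance of $X$ is an exponential functional of $\int_0^t b(u_s)\,\rmd s$. Power tails for such functionals go back to Kesten \cite{Kes} and Goldie \cite{Gol}. Markov modulated versions are in \cite{dSY,Roi,AB}, and affine dampings in \eqref{sys:OU} are studied in \cite{MT,CARB}. Part i) of Theorem \ref{thm:simple} is an instance of this known phenomenon, included to complete the picture. Our contribution concerns nonnegative dampings.

When $u_t$ is a finite Markov chain, Bardet, Gu\'erin and Malrieu \cite{BGM} identified polynomial, exponential and Gaussian regimes. When the integrated damping is replaced by a subordinator, the moments of the exponential functional are products of scalars \cite{CPY}. In that case Haas and Rivero \cite{HR} obtained logarithmic tails, and Haas \cite{Haas} and Minchev and Savov \cite{MS} obtained exact ones. These are the closest precedents, and our formulas have the same shape as theirs. The matrix form of the moment product, for finitely many states, appears in \cite{Ste}. For a diffusion we must also control eigenfunctions that concentrate as $q\to\infty$. They produce the factor $\langle\pi,\varphi_q\rangle$ and the counterexamples of Theorem \ref{thm:sharp}.

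Several of our tools are classical. The proof of the exact formula is an adiabatic argument in the spirit of Kato \cite{Kato}. Combining a ground state transform with Harris' theorem is a known route to spectral gaps; see \cite{FRS}. The counterexamples use Agmon's exponential weights \cite{Agm}.

\subsection{Paper arrangement and preliminaries}
Section \ref{sec:poly} treats unstable dampings. Section \ref{sec:log} proves the logarithmic estimates, Section \ref{sec:exact} the exact formula, and Section \ref{sec:sharp} the optimality. The appendix contains the remaining proofs and assembles Theorem \ref{thm:simple}.

Positive constants $c,C$ may change from line to line. The ball of radius $\rho$ around the origin is $\CB_\rho$. Kernels act on functions to their right and on measures to their left. We always assume the following.

\begin{aspt}
The functions $b$ and $h$ are locally Lipschitz, and $\langle h(u),u\rangle\le-\kappa\|u\|^2+M$ for some $\kappa,M>0$.
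\end{aspt}

Let $\CL=\frac12\Delta+\langle h,\nabla\rangle$ and $\CE(u)=\exp(\kappa\|u\|^2/2)$. For a constant $M_0>0$,
\begin{equation}\label{eqn:lyap}
-\CL\CE\ge(\tfrac12\kappa^2\|u\|^2-M_0)\,\CE .
\end{equation}
Hence $u_t$ is ergodic, $\pi$ has a positive density, and $\langle\pi,\CE\rangle<\infty$. Put
\[
H_q=-\CL+qb,\qquad P^q_tf(u)=\E^u\big[e^{-q\int_0^tb(u_s)\rmd s}f(u_t)\big],\qquad \CR_q=\int_0^\infty P_t^q\,\rmd t .
\]

We use the following standard facts about the principal Dirichlet eigenvalue of $-\CL+U$ in a ball; see \cite[Chapters 3 and 4]{Pin}. It decreases as the ball grows. It is at least $a$ if $(-\CL+U)\psi\ge a\psi$ for some $\psi>0$. It is concave in $U$, and its derivative in $U$ is the probability measure $\phi\phi^*\rmd u$, where $\phi$ and $\phi^*$ are positive eigenfunctions of the operator and its adjoint.

Let $\lambda_R(q)$ be this eigenvalue for $H_q$ in $\CB_R$, and let $\lambda(q)=\lim_{R\to\infty}\lambda_R(q)$. For \eqref{sys:OU} this agrees with the earlier definition. When $b\ge0$ we write
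\[
b_0=\inf b,\qquad \mu(q)=\lambda(q)-qb_0,\qquad U_q(u)=\tfrac12\kappa^2\|u\|^2+q(b(u)-b_0).
\]

\begin{lem}\label{lem:basic}
Suppose $b\ge0$ and $b\not\equiv0$.
\begin{enumerate}[1)]
\item Let $q\ge0$, and suppose $U_q\ge\mu(q)+M_0+1$ outside $\CB_\rho$. There is a positive $C^2$ function $\phi$ such that $H_q\phi=\lambda(q)\phi$, $P^q_t\phi=e^{-\lambda(q)t}\phi$, and $\phi/\CE$ attains its supremum in the closure of $\CB_\rho$.
\item The functions $\lambda$ and $\mu$ are concave and nondecreasing on $[0,\infty)$ and vanish at $0$. Also $\lambda(q)>0$ for $q>0$.
\item If $b(u_*)=b_0$, then $\mu(q)=O(q^{2/3})$ as $q\to\infty$. If $b$ is also differentiable at $u_*$, then $\mu(q)=o(q^{2/3})$.
\end{enumerate}
\end{lem}

For such $b$ we define $q(x)$ and $I(x)$ by \eqref{eqn:I}. The inverse of $q(x)$ is $x_q:=q/\sqrt{2\lambda(q)}$. Concavity gives $0\le q\lambda'\le\lambda$, where $\lambda'$ is the left derivative. Therefore
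\begin{equation}\label{eqn:doubling}
\frac1{2q}\le\frac{\rmd}{\rmd q}\log x_q\le\frac1q,\qquad \tfrac12q(x)\le I(x)\le q(x).
\end{equation}

Let $(u_t)_{t\in\reals}$ be stationary. Whenever $\langle\pi,b\rangle>0$, Duhamel's formula gives
\[
X\overset{d}{=}\sqrt V\,Z,\qquad V=\int_{-\infty}^0\exp\Big(-2\int_s^0b(u_r)\,\rmd r\Big)\rmd s,
\]
where $Z$ is an independent standard Gaussian vector. Write $V^n$ as $n!$ times an integral over $s_1<\dots<s_n<s_{n+1}=0$. On $(s_k,s_{k+1})$ the damping is counted $2k$ times, so the Markov property gives $\E V^n=n!\,\langle\pi,\CR_2\CR_4\cdots\CR_{2n}1\rangle$. For $b\ge0$ we normalize this product:
\[
T_q=\lambda(q)\CR_q,\qquad D_n=\langle\pi,T_2T_4\cdots T_{2n}1\rangle .
\]
Since $\E\|Z\|^{2n}=2^n\Gamma(n+d_X/2)/\Gamma(d_X/2)$, we obtain
\begin{equation}\label{eqn:moments}
\E V^n=D_n\prod_{k=1}^n\frac{k}{\lambda(2k)},\qquad
\E\|X\|^{2n}=\frac{\Gamma(n+d_X/2)}{\Gamma(d_X/2)\,n!}\,D_n\prod_{k=1}^nx_{2k}^2 .
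\end{equation}
The next lemma reduces all our results for $b\ge0$ to estimates of $D_n$.

\begin{lem}\label{lem:transfer}
Suppose $b\ge0$ and $b\not\equiv0$.
\begin{enumerate}[1)]
\item $G(x_{2n})\ge I(x_{2n})-\log D_n-O(\log n)$.
\item If $\log D_n=O(n)$, then $G\asymp I$. If $\log D_n=o(n)$, then $G\sim I$. If $\log D_n=O(n^{2/3})$, then $G=I+O(I^{2/3})$.
\item Suppose $\lambda$ is $C^2$ for large $q$, with $\lambda''=O(\lambda/q^2)$. Suppose $D_n\sim C'A(2n)$, where $C'>0$, $A>0$ and $(\log A)'=O(1/q)$. Then for some $C\in(0,\infty)$,
\begin{equation}\label{eqn:exact}
\Prob(\|X\|>x)\sim C\,\frac{x\,q^{(d_X-3)/2}A(q)}{\sqrt{2-q\lambda'(q)/\lambda(q)}}\,e^{-I(x)},\qquad q=q(x).
\end{equation}
\end{enumerate}
\end{lem}

\section{Power tails from unstable dampings}\label{sec:poly}
\begin{prop}\label{prop:poly}
In model \eqref{sys:OU}, suppose $b$ is Lipschitz, takes negative values, and $\langle\pi,b\rangle>0$. Then $\lambda$ has a unique positive zero $p_*$, and $x^{p_*}\Prob(|X|>x)$ has a positive finite limit.
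\end{prop}

We use the Wiener--Ikehara theorem in the following form; see \cite{Kor} and \cite[Section 1]{BT}. Let $Y>0$ be a random variable with $\E Y^z$ convergent for $0<\operatorname{Re}z<p$. Suppose this function extends meromorphically across the line $\operatorname{Re}z=p$, and its only singularity on that line is a simple pole at $p$. Then $x^p\Prob(Y>x)$ has a positive finite limit.

\begin{proof}
Since $b$ grows at most linearly, $(H_z)_{z\in\mathbb C}$ is a holomorphic family with compact resolvent in $L^2(\pi)$. For real $z$ it is self-adjoint and $\lambda(z)$ is simple. A test function supported in $\{b<0\}$ shows that $\lambda(q)\to-\infty$. Concavity gives a unique zero $p_*>0$, with $\lambda'(p_*)<0$.

By reversibility we may take $V=\int_0^\infty e^{-2\int_0^tb(u_r)\rmd r}\rmd t$ with $u_0\sim\pi$. Let $V_t$ be the same functional of the path shifted by $t$, and let $m_s(u)=\E^uV^s$. Differentiating $(e^{-2\int_0^tb(u_r)\rmd r}V_t)^s$ in $t$ gives, for $s>0$,
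\[
V^s=s\int_0^\infty e^{-2s\int_0^tb(u_r)\rmd r}\,V_t^{s-1}\,\rmd t,\qquad\text{so}\qquad m_s=s\CR_{2s}m_{s-1}.
\]
For $s\in[-1,0]$ we have $m_s\in L^2(\pi)$, since $V\ge\exp(-2\int_0^1|b(u_r)|\rmd r)$. For $0<2s<p_*$ the operator $\CR_{2s}=H_{2s}^{-1}$ is bounded. By induction, $m_s\in L^2(\pi)$ for $-1\le s<p_*/2$. Hence $s\mapsto m_s\in L^2(\pi)$ is holomorphic in the strip $-1<\operatorname{Re}s<p_*/2$, and
\[
\E|X|^{2s}=s\,\E|Z|^{2s}\,\langle\pi,H_{2s}^{-1}m_{s-1}\rangle
\]
gives a meromorphic extension to $0<\operatorname{Re}s<p_*/2+1$.

The pole at $2s=p_*$ is simple, because $\lambda'(p_*)\ne0$ and both $1$ and $m_{p_*/2-1}$ have positive inner product with $\varphi_{p_*}$. Suppose $H_{p_*+\mathrm iy}f=0$ with $f\ne0$. The real part of the quadratic form vanishes, so $f$ is a multiple of $\varphi_{p_*}$. Then $yb\varphi_{p_*}=0$, so $y=0$. Thus there is no other pole on the line.
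\end{proof}

\section{Logarithmic tails from nonnegative dampings}\label{sec:log}
The next theorem makes no assumption on the shape of the set where $b$ is small.

\begin{thm}\label{thm:log}
In model \eqref{sys:gen}, suppose $b\ge0$ and $b\not\equiv0$.
\begin{enumerate}[1)]
\item If $\liminf_{\|u\|\to\infty}b(u)>b_0$, then $G(x)=I(x)+O(I(x)^{2/3})$.
\item If $b$ is Lipschitz and attains its infimum, and $h$ grows at most linearly, then $G\asymp I$. If also $\mu(q)=o(q^{2/3})$, then $G\sim I$.
\end{enumerate}
\end{thm}

We need Harnack's inequality with its dependence on the coefficients.

\begin{lem}\label{lem:harnack}
Let $\rho,\Lambda\ge1$, and suppose $\|h\|\le\Lambda$, $|U|\le\Lambda^2$ and $f\ge0$ in $\CB_{\rho+1}$. If $(-\CL+U)f=0$ or $(-\CL^*+U)f=0$ there, then $\sup_{\CB_\rho}f\le e^{C\rho\Lambda}\inf_{\CB_\rho}f$. If $(-\CL+U)f\ge0$ there, then $\int_{\CB_\rho}f\le e^{C\rho\Lambda}\inf_{\CB_\rho}f$. The constant depends only on $d_u$.
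\end{lem}

For $q\ge2$ we choose a nondecreasing $\rho(q)\ge1$ and a number $\delta(q)\le\frac14$ such that
\begin{equation}\label{eqn:rho}
\delta(q)\,U_q(u)\ge\mu(q)+M_0+1\qquad\text{for }\|u\|\ge\rho(q).
\end{equation}
In both cases of the theorem $\mu(q)\le Cq^{2/3}$. In case 1) we can therefore take $\delta=\min(\frac14,Cq^{-1/3})$ and a large constant $\rho$. In case 2) we take $\delta=\frac14$ and $\rho=C\sqrt{1+\mu(q)}$. In either case Lemma \ref{lem:harnack} applies with $\Lambda=C\sqrt{q\rho}$ to any potential with $|U|\le(q+2)b+\lambda(q)+1$. Its constant is then $e^{CK(q)}$, where
\[
K(q):=q^{1/2}\rho(q)^{3/2},\qquad \rho(q)^2+\log q\le CK(q),\qquad K(q)\le Cq,\qquad K(2q)\le CK(q).
\]

A \emph{block} is a product $T_{q+2}T_{q+4}\cdots T_{q'}$, where $q\ge2$ is even, $q'=q+2L$ and $1\le L\le q/2$. We associate with it the numbers
\begin{equation}\label{eqn:err}
\beta=\lambda'(q)-\lambda'(q'),\qquad \mathrm{Err}=K(q)+\frac{L^2\beta}{\lambda(q)}+\frac{L^2\delta(q)}{q}.
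\end{equation}
By concavity, both the chord of $\lambda$ over $[q,q']$ and its tangent at $q$ are within $2L\beta$ of $\lambda$ on this interval. The upper bound will use the chord, and the lower bound the tangent.

\subsection{Upper bound: interpolating supersolutions}
\begin{lem}\label{lem:up}
Every block satisfies $T_{q+2}\cdots T_{q'}\CE\le e^{C\,\mathrm{Err}}\CE$.
\end{lem}
\begin{proof}
Take $\phi$ from Lemma \ref{lem:basic}. By Lemma \ref{lem:harnack} we can normalize it so that $\phi\ge\CE$ in $\CB_{\rho(q)}$ and $\phi\le e^{CK(q)}\CE$ everywhere. Set
\[
\psi_q=\CE+\frac{q(M_0+\lambda(q))}{\lambda(q)}\,\phi .
\]
Then $\CE\le\psi_q\le e^{CK(q)}\CE$, and
\[
H_q\psi_q-(1-q^{-1})\lambda(q)\psi_q\ge(H_q-\lambda(q))\CE+(M_0+\lambda(q))\phi\ge0 .
\]
The last inequality follows from \eqref{eqn:lyap}, together with \eqref{eqn:rho} outside the ball and $\phi\ge\CE$ inside it.

For $0\le i\le L$, let $\chi_i=\psi_q^{1-i/L}\psi_{q'}^{i/L}$. The expression $-e^{-f}\CL e^f=-\CL f-\frac12\|\nabla f\|^2$ is concave in $f$. Hence
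\[
H_{q+2i}\chi_i\ge(1-q^{-1})\Big[(1-\tfrac iL)\lambda(q)+\tfrac iL\lambda(q')\Big]\chi_i .
\]
By It\^o's formula, an inequality $H_p\chi\ge a\chi$ with $\chi>0$ and $a>0$ implies $\CR_p\chi\le\chi/a$. Therefore
\[
T_{q+2i}\chi_i\le(1-q^{-1})^{-1}\Big(1+\frac{2L\beta}{\lambda(q)}\Big)\chi_i,\qquad \chi_i\le e^{CK(q)/L}\chi_{i-1}.
\]
Start from $\CE\le\chi_L$, apply these bounds for $i=L,\dots,1$, and finish with $\chi_0\le e^{CK(q)}\CE$.
\end{proof}

\subsection{Lower bound: the ground state process}
\begin{lem}\label{lem:low}
With $\CB=\CB_{\rho(q)}$, every block satisfies $T_{q+2}\cdots T_{q'}1_\CB\ge e^{-C\,\mathrm{Err}}1_\CB$.
\end{lem}
\begin{proof}
Take $R>\rho(q)+1$ so large that $\lambda_R(q)<\lambda(q)+1$. Let $\phi,\phi^*$ be the Dirichlet eigenfunctions of $H_q$ and its adjoint in $\CB_R$, normalized so that $m=\phi\phi^*\rmd u$ is a probability. Then $\langle m,b\rangle=\lambda_R'(q)$. By \eqref{eqn:lyap}, the principal eigenvalue for the potential $-\frac12\kappa^2\|u\|^2$ is at least $-M_0$. Concavity in the potential gives
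\[
-M_0\le\lambda_R(q)-\langle m,\tfrac12\kappa^2\|u\|^2+qb\rangle .
\]
Thus $\langle m,U_q\rangle\le\mu(q)+M_0+1$, and \eqref{eqn:rho} yields $m(\CB^c)\le\delta:=\delta(q)$.

Let $\tau_R$ be the exit time from $\CB_R$. On paths of length $t$, define a probability $\mathbb Q$ by
\[
\E_{\mathbb Q}F=e^{\lambda_R(q)t}\int\phi^*(u)\,\E^u\big[F\,e^{-q\int_0^tb(u_s)\rmd s}\phi(u_t);\,t<\tau_R\big]\rmd u .
\]
All its one-time marginals equal $m$. So the event $\Omega=\{u_0,u_t\in\CB\}$ has probability at least $1-2\delta\ge\frac12$. Cut $[0,t]$ into consecutive intervals $J_1,\dots,J_L$ of lengths $t_1,\dots,t_L$, and put $Y=\sum_i2i\int_{J_i}b(u_s)\rmd s\ge0$. Jensen's inequality conditional on $\Omega$ gives
\[
\E_{\mathbb Q}[e^{-Y};\Omega]\ge\tfrac12\exp\Big(-(1+4\delta)\lambda_R'(q)\sum_i2it_i\Big).
\]
Multiply by $e^{-\lambda_R(q)t}$, with $t=\sum_it_i$, and integrate over all $t_i>0$. Let $f$ be the function $\CR_{q+2}\cdots\CR_{q'}1_\CB$ computed with killing at $\tau_R$. We obtain
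\[
\sup_\CB\phi\,\sup_\CB\phi^*\int_\CB f\ge\frac12\prod_{i=1}^L\big(\lambda_R(q)+2i(1+4\delta)\lambda_R'(q)\big)^{-1}.
\]
By Lemma \ref{lem:harnack}, $\sup_\CB\phi\,\sup_\CB\phi^*\le e^{CK(q)}m(\CB)\le e^{CK(q)}$. Since $H_{q+2}f\ge0$, the same lemma gives $\int_\CB f\le e^{CK(q)}\inf_\CB f$. Removing the killing only increases $f$.

Now let $R\to\infty$. Concavity gives $\limsup_R\lambda_R'(q)\le\lambda'(q)$, and
\[
\lambda(q)+2i(1+4\delta)\lambda'(q)\le\lambda(q+2i)\Big(1+\frac{2L\beta}{\lambda(q)}+\frac{8L\delta}{q}\Big).
\]
Taking the product over $i$ proves the claim.
\end{proof}

\subsection{Adding up the blocks}
\begin{proof}[Proof of Theorem \ref{thm:log}]
Cut $T_4\cdots T_{2n}$ into blocks and apply Lemmas \ref{lem:up} and \ref{lem:low} from right to left, starting with $1_\CB\le1\le\CE$. The lower bounds can be chained because $\rho$ is nondecreasing. The factor $T_2$ contributes a constant, since $T_2\CE\le2\psi_2\le C\CE$ and $\langle\pi,T_21_{\CB_1}\rangle>0$. Hence $|\log D_n|\le C+C\sum\mathrm{Err}$.

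Let $n_0=n$ and $n_{j+1}=\lceil n_j/2\rceil$, stopping at $1$. Given $N\le C\sqrt{n_j}$, divide the factors with indices in $(2n_{j+1},2n_j]$ into at most $N$ blocks with $L\le Cn_j/N$. Over these blocks the numbers $\beta$ telescope, and
\[
\sum\frac{\beta}{\lambda(q)}\le\frac{\lambda'(2n_{j+1})}{\lambda(2n_{j+1})}\le\frac1{n_j}.
\]
By \eqref{eqn:err}, their total error is at most
\[
C\Big(NK(2n_j)+\frac{n_j}{N^2}+\frac{n_j\,\delta(2n_{j+1})}{N}\Big).
\]
In case 1), the choice $N=\lceil n_j^{1/6}\rceil$ makes this $O(n_j^{2/3})$. In case 2), the choice $N=\lceil(n_j/K(2n_j))^{1/2}\rceil$ makes it $O((n_jK(2n_j))^{1/2})$. Summing over $j$ gives, respectively,
\[
\log D_n=O(n^{2/3}),\qquad \log D_n=O\big(n^{3/4}(1+\mu(2n))^{3/8}\big).
\]
The second bound is $O(n)$, and it is $o(n)$ when $\mu(q)=o(q^{2/3})$. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\section{Exact tails from single wells}\label{sec:exact}
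\begin{defn}\label{defn:well}
A damping $b\ge0$ has a \emph{single well} if there are a constant $C$ and a convex function $g$ on $\reals^{d_u}$, with $\min g=0$ and $g\to\infty$ at infinity, such that
\begin{enumerate}[(1)]
\item $\min(g,1)\le C(b-b_0)$ everywhere, and $b-b_0\le Cg$ on $\{g\le1\}$;
\item for $0<s\le1$, the diameter of $\{g\le s\}$ is at most $C$ times its inradius.
\end{enumerate}
\end{defn}

Condition (2) is automatic if $d_u=1$ or if $\{g=0\}$ has an interior point. The definition allows flat bottoms, wells comparable to $\|u-u_*\|^\alpha$, and wells of infinite order. No regular variation is required. It covers every nonconstant nonnegative damping simulated in \cite{MT}.

For the rest of this section, functions carry the supremum norm, measures the total variation norm, and kernels the operator norm. Let $\Pt^q_t=e^{qb_0t}P_t^q$ be the Feynman--Kac semigroup of $b-b_0$, which is a contraction. Let
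\[
S_q(t)=e^{\lambda(q)t}P^q_t=e^{\mu(q)t}\Pt^q_t .
\]
Lemma \ref{lem:basic}, applied to $b-b_0$, shows that $\mu(q)>0$ for $q>0$.

\begin{prop}\label{prop:gap}
Suppose $b$ has a single well. For all large $q$ there are a bounded function $\phi_q>0$ and a probability $\nu_q$, with $\langle\nu_q,\phi_q\rangle=1$, such that the projection $\Pi_qf=\langle\nu_q,f\rangle\phi_q$ satisfies
\begin{equation}\label{eqn:gap}
\|E_q(t)\|\le C_0e^{-c_0\mu(q)t}\quad\text{for all }t\ge0,\qquad E_q(t):=S_q(t)-\Pi_q .
\end{equation}
The constants $C_0,c_0>0$ do not depend on $q$.
\end{prop}

Since $\Pi_q$ is the limit of the semigroup, $S_q(t)\phi_q=\phi_q$ and $\nu_qS_q(t)=\nu_q$.

\begin{thm}\label{thm:exact}
In model \eqref{sys:gen}, suppose $b\ge0$ has a single well. Then the exact asymptotics \eqref{eqn:exact} hold with
\[
A(q)=\exp\Big(\int_{q_0}^q\langle\nu_r,\partial_r\phi_r\rangle\,\rmd r\Big),
\]
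where $q_0$ is any large constant. If $u_t$ is reversible, one can take $A(q)=\langle\pi,\varphi_q\rangle$, where $\varphi_q$ is $\phi_q$ normalized in $L^2(\pi)$.
\end{thm}

\subsection{Slow variation and contraction}
We must show that $T_q$ contracts towards its eigenfunction faster than the eigenfunction moves with $q$. The first lemma measures the motion.

\begin{lem}\label{lem:slow}
For large $q$, the quantities $\mu(q),\phi_q,\nu_q$ and $E_q(t)$ are smooth in $q$, and $\lambda''(q)=O(\mu(q)/q^2)$. The function
\[
\varepsilon(q):=\|\partial_q\Pi_q\|+\|\partial_q\nu_q\|+\frac{\mu'(q)}{\mu(q)}+\mu(q)\int_0^\infty\|\partial_qE_q(t)\|\,\rmd t
\]
is both $O(1/q)$ and $o(\mu(q)/q)$. Moreover,
\begin{equation}\label{eqn:summable}
\int^\infty\frac{\|\partial_q\nu_q\|}{\mu(q)}\,\rmd q<\infty .
\end{equation}
\end{lem}

To measure the contraction, define a seminorm on finite signed measures by
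\[
|\xi|_q=\|\xi E_q(0)\|+2\mu(q)\int_0^\infty\|\xi E_q(t)\|\,\rmd t .
\]
Here $E_q(0)=1-\Pi_q$, so $|\nu_q|_q=0$. By \eqref{eqn:gap}, $\|\xi(1-\Pi_q)\|\le|\xi|_q\le C\|\xi(1-\Pi_q)\|$.

\begin{lem}\label{lem:contract}
With $\omega_q=\mu(q)/q$, we have $|\xi T_q|_q\le(1-c\,\omega_q)|\xi|_q$ for large $q$.
\end{lem}
\begin{proof}
Let $y(t)=\|\xi E_q(t)\|$ and $z(t)=|\xi S_q(t)|_q=y(t)+2\mu\int_t^\infty y$. Since $\Pt^q_t$ is a contraction, $e^{-\mu t}y(t)$ is nonincreasing. So, in the sense of measures, $z'\le-\mu y\le-c\mu z$. Hence $z(t)\le e^{-c\mu t}z(0)$. Now $T_q=\int_0^\infty\lambda e^{-\lambda t}S_q(t)\,\rmd t$ gives $|\xi T_q|_q\le\frac{\lambda}{\lambda+c\mu}|\xi|_q$, and $\mu\le\lambda\le Cq$.
\end{proof}

\subsection{Following the ground state}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
Fix a large even $q_0$. For a finite positive measure $\xi$ and even $q\ge q_0$, let $\xi_q=\xi T_{q_0+2}\cdots T_q$. Decompose it as
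\[
\xi_q=a_q\nu_q+\eta_q,\qquad a_q=\langle\xi_q,\phi_q\rangle,\qquad r_q:=|\xi_q|_q/a_q .
\]
Then $\langle\eta_q,\phi_q\rangle=0$ and $\|\eta_q\|\le|\eta_q|_q=a_qr_q$. Write $\varepsilon_q=\sup_{[q,q+2]}\varepsilon$ and $d_q=\|\nu_{q+2}-\nu_q\|\le2\varepsilon_q$.

\emph{Step 1: measures with $r_{q_0}<1$.} Since $T_{q+2}\phi_{q+2}=\phi_{q+2}$ and $\phi_q=\Pi_q1$,
\begin{equation}\label{eqn:a}
\frac{a_{q+2}}{a_q}=\langle\nu_q,\phi_{q+2}\rangle+\frac{\langle\eta_q,\phi_{q+2}-\phi_q\rangle}{a_q}=\langle\nu_q,\phi_{q+2}\rangle+O(\varepsilon_qr_q).
\end{equation}
By the definition of $\varepsilon$,
\[
|\xi_q|_{q+2}\le a_q|\nu_q-\nu_{q+2}|_{q+2}+|\eta_q|_{q+2}\le Ca_qd_q+(1+C\varepsilon_q)a_qr_q .
\]
If $r_q\le1$, the ratio \eqref{eqn:a} is $1+O(\varepsilon_q)$. Lemma \ref{lem:contract} and $\varepsilon_q=o(\omega_q)$ then give
\begin{equation}\label{eqn:r}
r_{q+2}\le(1-c\,\omega_q)r_q+Cd_q .
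\end{equation}
We have $d_q=o(\omega_q)$ and $\sum\omega_q=\infty$. So for large $q_0$ the bound $r_q\le1$ persists, and $r_q\to0$. Dividing \eqref{eqn:r} by the nondecreasing function $\mu$ gives
\[
\frac{c\,r_q}{q}\le\frac{r_q}{\mu(q)}-\frac{r_{q+2}}{\mu(q+2)}+\frac{Cd_q}{\mu(q)} .
\]
By \eqref{eqn:summable}, $\sum r_q/q<\infty$, so the errors in \eqref{eqn:a} are summable. Also
\[
\langle\nu_q,\phi_{q+2}\rangle=1+\int_q^{q+2}\langle\nu_q,\partial_r\phi_r\rangle\,\rmd r=\frac{A(q+2)}{A(q)}+O(q^{-2}).
\]
Therefore $a_q/A(q)$ has a positive finite limit. Since $\langle\xi_q,1\rangle=a_q(1+O(r_q))$, so does $\langle\xi_q,1\rangle/A(q)$.

\emph{Step 2: the measure $\xi=\pi T_2\cdots T_{q_0}$.} This measure is finite by Section \ref{sec:log}, and $\langle\xi_{2n},1\rangle=D_n$. For large $k$, Step 1 applies to $\xi+k\nu_{q_0}$ and to $k\nu_{q_0}$. By linearity, $D_n/A(2n)$ has a finite limit.

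The measure $\xi$ is equivalent to Lebesgue measure, and $\nu_{q_0}=\nu_{q_0}S_{q_0}(1)$ is absolutely continuous. So $\min(k\xi,\nu_{q_0})\to\nu_{q_0}$ in total variation as $k\to\infty$, and Step 1 applies to this minimum for large $k$. The minimum is dominated by $k\xi$, hence the limit of $D_n/A(2n)$ is positive. Lemma \ref{lem:transfer} now gives \eqref{eqn:exact}.

\emph{Step 3: the reversible case.} Here $\Pi_q$ is symmetric in $L^2(\pi)$. So $\nu_q=\phi_q\pi/\langle\pi,\phi_q\rangle$ and $\langle\pi,\phi_q\rangle=\langle\pi,\phi_q^2\rangle=\langle\pi,\varphi_q\rangle^2$. It follows that $\langle\nu_q,\partial_q\phi_q\rangle=\partial_q\log\langle\pi,\varphi_q\rangle$.
\end{proof}

\subsection{Example: quadratic dampings}
Consider \eqref{sys:OU} with $b=b_0+u^2$. The operator $H_q$ is conjugate to a harmonic oscillator, so
\[
\mu=\tfrac12\big(\sqrt{\gamma^2+2q}-\gamma\big),\qquad q=2\mu(\mu+\gamma),\qquad\langle\pi,\varphi_q\rangle\sim Cq^{-1/8}.
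\]
For $b=u^2$, \eqref{eqn:I} gives $x^2=2\mu(\mu+\gamma)^2$ and $I=\frac32\mu^2+\gamma\mu$. Eliminating $\mu$,
\[
\Prob(|X|>x)\sim Cx^{-1/2}\exp\Big(-\tfrac32(x^2/2)^{2/3}+\gamma(x^2/2)^{1/3}\Big).
\]
For $b=1+u^2$, we get $x^2=\mu(\mu+\gamma)^2/(\mu+\gamma+\frac12)$ and $I=x^2+x-\frac{2\gamma+1}4\log x+\text{const}+o(1)$. Hence
\[
\Prob(|X|>x)\sim Cx^{\gamma/2-1}e^{-x^2-x}.
\]
So even a strictly positive damping can give a tail that is not equivalent to any centered Gaussian tail.

\section{Optimality from competing wells}\label{sec:sharp}
We now prove Theorem \ref{thm:sharp}. By Lemma \ref{lem:transfer} 1) and \eqref{eqn:doubling}, it suffices to find dampings with $\log D_n\le-cn^{2/3}$, respectively $\log D_n\le-cn$, along a subsequence. Both examples have a fixed well to the left of a barrier. Wells on the right lower $\lambda(q)$ for short ranges of $q$, but the gain is too small to pay for crossing the barrier.

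\subsection{A barrier estimate}\label{sec:barrier}
In model \eqref{sys:OU}, multiplication by the square root of the density of $\pi$ turns $H_q$ into
\[
\widehat H_q=-\tfrac12\partial_u^2+\tfrac12\gamma^2u^2-\tfrac12\gamma+qb\qquad\text{on }L^2(\reals).
\]

\begin{lem}\label{lem:barrier}
Let $q_0<2n$ be even. Let $w_q\ge0$ be bounded Lipschitz functions with $w_{q_0}=0$, and let $a_q>0$. Suppose that for all even $q\in(q_0,2n]$, in the sense of quadratic forms,
\begin{equation}\label{eqn:barrier}
\widehat H_q\ge\tfrac12|w_q'|^2+\tfrac12a_q\big(1+e^{2(w_q-w_{q-2})}\big).
\end{equation}
Then $D_n\le\prod_q\lambda(q)/a_q$, where the product is over the same $q$.
\end{lem}
\begin{proof}
Let $f_0=\sqrt\pi$ and $f_q=\lambda(q)\widehat H_q^{-1}f_{q-2}$. These operators are self-adjoint contractions, so $\|f_{q_0}\|_2\le1$ and $D_n\le\|f_{2n}\|_2$. Put $g_q=e^{w_q}f_q$ and $\tilde g_q=e^{w_q-w_{q-2}}g_q$. Testing $\widehat H_qf_q=\lambda(q)f_{q-2}$ against $e^{2w_q}f_q$ gives
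\[
\langle g_q,(\widehat H_q-\tfrac12|w_q'|^2)g_q\rangle=\lambda(q)\langle g_{q-2},\tilde g_q\rangle .
\]
By \eqref{eqn:barrier}, the left side is at least $a_q\|g_q\|_2\|\tilde g_q\|_2$. So $a_q\|g_q\|_2\le\lambda(q)\|g_{q-2}\|_2$. Finally $\|f_{2n}\|_2\le\|g_{2n}\|_2$.
\end{proof}

We will take $w_q(u)=\theta(q)\chi(u)$. The function $\chi$ is $0$ to the left of an interval, called the barrier, is $1$ to its right, and is linear on it. The function $\theta$ is a sawtooth with $\theta(q)-\theta(q-2)=\pm3\eta$, for a small $\eta>0$. The right side of \eqref{eqn:barrier} is then
\begin{equation}\label{eqn:three}
\begin{cases}
a_q&\text{to the left of the barrier},\\
\text{at most }\frac12\theta^2\chi'^2+2a_q&\text{on the barrier},\\
a_q(1\pm3\eta+O(\eta^2))&\text{to the right of the barrier}.
\end{cases}
\end{equation}

We check \eqref{eqn:barrier} by Dirichlet--Neumann bracketing. If $\reals$ is cut into finitely many intervals, $\widehat H_q$ dominates the step function formed by their lowest Neumann eigenvalues. In the other direction, $\lambda(q)$ is at most the lowest Dirichlet eigenvalue on any interval. For $-\frac12\partial_u^2+k|u|^\alpha$ on $[-\ell,\ell]$, both eigenvalues are
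\begin{equation}\label{eqn:osc}
k^{2/(\alpha+2)}\big(\mathsf e_\alpha+O(e^{-y})\big)\qquad\text{as }y=\ell k^{1/(\alpha+2)}\to\infty,
\end{equation}
by scaling and the superexponential decay of the ground states.

\subsection{Example: the exponent $2/3$ is attained}
\emph{The damping.} Fix a small $\epsilon>0$. For a large even integer $Q$, let $L$ be the largest multiple of $4$ below $Q^{5/6}$, and put
\[
N=\lfloor Q/L\rfloor,\qquad \eta=\epsilon Q^{-1/3},\qquad \ell=Q^{-1/5}.
\]
For $1\le j\le N$, let $q_j=Q+(j-\frac14)L$ and $u_j=3+4j\ell$. Define $\beta_j$ and $k_j$ by
\[
q_j\beta_j=\tfrac14(1-\eta)\sqrt{q_j/2},\qquad \mathsf e_4(q_jk_j)^{1/3}=\tfrac34(1-\eta)\sqrt{q_j/2},
\]
so that $\beta_j\asymp Q^{-1/2}$ and $k_j\asymp Q^{1/2}$. The $j$th well of generation $Q$ is
\[
b_{Q,j}(u)=\beta_j+k_j\min(|u-u_j|,\ell)^4+(|u-u_j|-\ell)^+,
\]
and its \emph{cell} is $[u_j-\ell,u_j+\ell]$. As $Q\to\infty$, we have $k_j\ell^3\to0$ and $N\ell\to0$. So the wells are $1$-Lipschitz and their cells approach the point $3$.

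Choose a sequence of generations that grows so fast that, for each generation $Q$, all $\beta_j$ of earlier generations exceed $\ell$, and all cells of later generations lie in $[3,3+1/Q]$. Set
\[
b(u)=\min\Big(u^2,\ 1,\ |u-3|,\ \inf_{Q,j}b_{Q,j}(u)\Big).
\]
This function is Lipschitz. It equals $u^2$ on $[-1,1]$, and it equals $1$ on $[1,2]$ and outside $[-1,5]$.

\emph{Local eigenvalues.} Fix a large generation $Q$ and $q\in[Q,Q+NL]$. Let $a_q=\sqrt{q/2}-C_1$ with a large constant $C_1$. By \eqref{eqn:osc} on $[-1,1]$, the Neumann eigenvalue on $(-\infty,1]$ is at least $a_q$, and
\begin{equation}\label{eqn:left}
\lambda(q)\le a_q\big(1+O(Q^{-1/2})\big).
\end{equation}
On the $j$th cell, $b_{Q,j}\le CQ^{-3/10}$, while every other term in the definition of $b$ exceeds $\ell$. So $b=b_{Q,j}$ there. By \eqref{eqn:osc} with $y\asymp Q^{1/20}$, both the Dirichlet and the Neumann eigenvalue of the cell are
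\begin{equation}\label{eqn:cell}
q\beta_j+\mathsf e_4(qk_j)^{1/3}+O(1)=a_q\big[(1-\eta)F(q/q_j)+O(Q^{-1/2})\big],
\end{equation}
where $F(z)=\frac14z^{1/2}+\frac34z^{-1/6}$. On $[\frac12,2]$ we have $c(z-1)^2\le F(z)-1\le C(z-1)^2$.

On $[3-\ell,3+\ell]$ we have $b\ge|u-3|-1/Q$, so the Neumann eigenvalue there is at least $cQ^{2/3}$. On the rest of $[2,\infty)$ outside the cells, $qb\ge cQ^{7/10}$. Both bounds are much larger than $a_q$.

\emph{The weights.} Take the barrier $[1,2]$, $q_0=Q$, $2n=Q+NL$, and
\[
\theta(q)=\tfrac32\eta\,\operatorname{dist}(q-Q,L\mathbb Z)\le\epsilon\sqrt Q .
\]
We compare with \eqref{eqn:three}. The left region has already been checked. On the barrier, $qb=q$ is large enough. On the right, when $\theta$ decreases we use $F\ge1$ in \eqref{eqn:cell}, and $Q^{-1/2}=o(\eta)$. When $\theta$ increases, $|q-q_j|\ge L/4$ for every $j$. Then $F(q/q_j)\ge1+cQ^{-1/3}\ge1+5\eta$ for small $\epsilon$, which again suffices. So \eqref{eqn:barrier} holds.

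By \eqref{eqn:cell}, $\lambda(q)\le(1-\eta/2)a_q$ whenever $|q-q_j|\le c\sqrt\epsilon L$ for some $j$. This is a fixed fraction of the indices. For the others we use \eqref{eqn:left}. Lemma \ref{lem:barrier} gives
\[
\log D_n\le-cQ^{2/3}+O(Q^{1/2}),
\]
which proves Theorem \ref{thm:sharp} i).

\subsection{Example: wells escaping to infinity}
Now let $\eta>0$ be a small constant. For a large multiple $Q$ of $8$, define $R_Q\asymp Q^{1/3}$ and $\beta_Q\asymp Q^{-1/3}$ by
\[
\tfrac12\gamma^2R_Q^2=\tfrac13(1-\eta)\mathsf e_1Q^{2/3},\qquad Q\beta_Q=\tfrac23(1-\eta)\mathsf e_1Q^{2/3}.
\]
Along a rapidly growing sequence of such $Q$, set
\[
b(u)=\min\Big(|u|,\ \inf_Q\big(\beta_Q+\operatorname{dist}(u,[R_Q,R_Q+1])\big)\Big).
\]
This function is $1$-Lipschitz, vanishes only at $0$, and equals $|u|$ on $[-1,1]$. Write $R=R_Q$. If the sequence grows fast enough, then $b\ge Q^{-1/6}$ on $(-\infty,R-1]\setminus[-1,1]$, $b\ge R/8$ on $[R/4,R/2]$, and $b\ge\beta_Q$ on $[R-1,Q]$.

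Let $q\in[Q/4,5Q/4]$ and $a_q=\mathsf e_1q^{2/3}-C_1$. As before, the Neumann eigenvalue on $(-\infty,R/4]$ is at least $a_q$, and $\lambda(q)\le a_q+O(1)$. The infimum of the potential of $\widehat H_q$ on $[R/2,\infty)$ and the Dirichlet eigenvalue on $[R,R+1]$ are both
\[
(1+o(1))\big(\tfrac12\gamma^2R^2+q\beta_Q\big)=a_q\big[(1-\eta)F(q/Q)+o(1)\big],\qquad F(z)=\tfrac13z^{-2/3}+\tfrac23z^{1/3}.
\]
This $F$ has the strict minimum $F(1)=1$.

Take the barrier $[R/4,R/2]$, $q_0=Q/4$, $2n=5Q/4$, and $\theta(q)=\frac32\eta\operatorname{dist}(q,\{q_0,2n\})$. On the barrier, $qb\ge cQ^{4/3}$ and $\theta^2\chi'^2\le C\eta^2Q^{4/3}$, with constants independent of $\eta$. When $\theta$ increases, $q/Q\le\frac34$, so $F(q/Q)\ge1+5\eta$ for small $\eta$. When it decreases we use $F\ge1$. Thus \eqref{eqn:barrier} holds for small $\eta$ and large $Q$.

For $|q-Q|\le c\sqrt\eta\,Q$ we have $\lambda(q)\le(1-\eta/2)a_q$. Lemma \ref{lem:barrier} gives $\log D_n\le-cQ$, which proves Theorem \ref{thm:sharp} ii).

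\section{Conclusion}
The four tail types of \cite{MT} are instances of one rate function, built from the principal eigenvalue of $-\CL+qb$. For nonnegative dampings that stay away from their minimum at infinity, Theorem \ref{thm:log} gives the logarithmic tail with error $O(I^{2/3})$. Theorem \ref{thm:sharp} shows that the exponent cannot be lowered and that the condition at infinity cannot be dropped. For a single well, Theorem \ref{thm:exact} gives the probability itself up to a factor $C+o(1)$. We have not computed the constant $C$, and we have not treated exact prefactors for several wells or matrix valued dampings.

\appendix
\section{Appendix}
\subsection{Basic tools}
\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Let $r=1/(8\Lambda)$. After rescaling by $r$, the coefficients are bounded by $1$. The Harnack and weak Harnack inequalities \cite[Theorems 8.20 and 8.18]{GT} give, for every $v\in\CB_\rho$,
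\[
\sup_{v+\CB_r}f\le C\inf_{v+\CB_r}f,\qquad\text{respectively}\qquad r^{-d_u}\int_{v+\CB_{2r}}f\le C\inf_{v+\CB_r}f .
\]
In either case, the infima over two balls of radius $r$ with centers at distance at most $r$ are comparable. Any two points of $\CB_\rho$ are joined by a chain of $C\rho\Lambda$ such balls. This proves the first claim. The second follows by covering $\CB_\rho$ with $C(\rho/r)^{d_u}$ balls.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Testing with $\psi=1$ gives $\lambda_R(q)\ge qb_0$. So $\lambda$ and $\mu$ are nonnegative and concave on a half-line, hence nondecreasing.

Let $\phi_R$ be the Dirichlet eigenfunction, normalized by $\max\phi_R/\CE=1$. At the maximum point, $\lambda_R(q)\ge H_q\CE/\CE\ge U_q+qb_0-M_0$. For large $R$ this point is therefore in $\CB_\rho$. By Schauder estimates, a subsequence converges locally in $C^2$ to a nonzero solution $\phi$, which is positive by Harnack's inequality. The Feynman--Kac identity for $\phi_R$ passes to the limit, since $\phi_R\le\CE$ and $\E^u\CE(u_t)<\infty$. This proves 1).

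Integrate $P_t^q\phi=e^{-\lambda(q)t}\phi$ against $\pi$. The left side equals $\langle\pi,\phi\rangle$ if $q=0$, and is strictly smaller if $q>0$. This proves 2).

For $\ell\le1$, the Dirichlet problem in $u_*+\CB_\ell$ gives $\mu(q)\le C\ell^{-2}+q\sup_{u_*+\CB_\ell}(b-b_0)$. Take $\ell=kq^{-1/3}$. The choice $k=1$ proves the first claim of 3). Letting $q\to\infty$ and then $k\to\infty$ proves the second.
\end{proof}

\subsection{From moments to tails}
\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $\Phi(q)=\int_0^q\log x_r\,\rmd r$. Integration by parts gives $I(x_q)=q\log x_q-\Phi(q)$. By \eqref{eqn:moments} and the monotonicity of $x_q$,
\begin{equation}\label{eqn:legendre}
\log\big(x_{2n}^{-2n}\,\E\|X\|^{2n}\big)=-I(x_{2n})+\log D_n+O(\log n).
\end{equation}
Markov's inequality proves 1).

Suppose $\log D_n=O(n)$. By \eqref{eqn:doubling}, $\frac knx_{2n}\le x_{2k}\le x_{2n}$ for $k\le n$, and $x_{4n}\le2x_{2n}$. So $\E\|X\|^{2n}=e^{O(n)}x_{2n}^{2n}$ and $\E\|X\|^{4n}=e^{O(n)}x_{2n}^{4n}$. The Markov and Paley--Zygmund inequalities give $G(Cx_{2n})\ge n$ and $G(cx_{2n})\le Cn$. With \eqref{eqn:doubling}, this yields $G\asymp I$.

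For the other claims, let $\E_n$ be the expectation weighted by $V^n/\E V^n$. Conditioning on $V$ gives
\begin{equation}\label{eqn:tilt}
\Prob(\|X\|>x)=\frac{\E\|X\|^{2n}}{x^{2n}}\,\E_n\Psi_n\Big(\frac{x^2}{2V}\Big),\qquad \Psi_n(t):=\frac{(2t)^n\,\Prob(\|Z\|^2>2t)}{\E\|Z\|^{2n}} .
\end{equation}
We have $\Prob(\|Z\|^2>2t)\sim t^{d_X/2-1}e^{-t}/\Gamma(d_X/2)$. By Stirling's formula, $\sup\Psi_n\le C/\sqrt n$, and uniformly for $|\zeta|\le1$,
\begin{equation}\label{eqn:stirling}
\Psi_n(ne^{-\zeta})\sim(2\pi n)^{-1/2}\,e^{(1-d_X/2)\zeta}\exp\big(-n(\zeta+e^{-\zeta}-1)\big).
\end{equation}
Put $v_k=k/\lambda(2k)$ and $\zeta=\log(V/v_n)$, so that $x_{2n}^2/(2V)=ne^{-\zeta}$. For integers $|j|\le n/2$, \eqref{eqn:moments} gives
\begin{equation}\label{eqn:mgf}
\log\E_ne^{j\zeta}=\log\frac{D_{n+j}}{D_n}+\log\frac{v_1\cdots v_{n+j}}{v_1\cdots v_n\,v_n^j}.
\end{equation}
The derivative of $\log v_k$ in $k$ is $\sigma_k^2/k$, where $\sigma_k^2:=1-2k\lambda'(2k)/\lambda(2k)\in[0,1]$. So the last term of \eqref{eqn:mgf} is $O(j^2/n)$.

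Let $e_n=\log n+\max_{k\le2n}|\log D_k|$, and suppose $e_n=o(n)$. Chernoff's bound with $j=\pm\lceil\sqrt{ne_n}\rceil$ shows that $|\zeta|\le C\sqrt{e_n/n}$ with weighted probability at least $\frac12$. The exponent in \eqref{eqn:stirling} is quadratic at $\zeta=0$, so $\E_n\Psi_n(ne^{-\zeta})\ge\exp(-Ce_n)$. With \eqref{eqn:legendre}, \eqref{eqn:tilt} and 1), this gives $G(x_{2n})=I(x_{2n})+O(e_n)$. Since $G$ is monotone and $I(x_{2n+2})-I(x_{2n})\le2$, the rest of 2) follows.

For 3), let $n=\lceil q(x)/2\rceil$. Then $x/x_{2n}=1+O(1/n)$ and $\Phi(2n)-2n\log x=-I(x)+o(1)$. For $j=O(\sqrt n)$, the hypotheses make \eqref{eqn:mgf} equal to $\sigma_n^2j^2/(2n)+o(1)$. So along any subsequence with $\sigma_n^2\to\sigma^2$, the weighted law of $\sqrt n\,\zeta$ converges to $\mathcal N(0,\sigma^2)$. By \eqref{eqn:stirling} and the bound on $\sup\Psi_n$,
\[
\E_n\Psi_n\Big(\frac{x^2}{2V}\Big)\sim\big(2\pi n(1+\sigma_n^2)\big)^{-1/2}.
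\]
Finally $(\log x_q)''=O(q^{-2})$, so the trapezoidal rule gives $\prod_{k\le n}x_{2k}^2\sim Cx_{2n}e^{\Phi(2n)}$. Thus $\E\|X\|^{2n}\sim Cn^{d_X/2-1}A(2n)\,x_{2n}e^{\Phi(2n)}$. Substituting in \eqref{eqn:tilt} gives \eqref{eqn:exact}, since replacing $2n$ by $q(x)$ changes the prefactor by $1+o(1)$.
\end{proof}

\subsection{Single wells}
We use Harris' theorem in the form of Hairer and Mattingly \cite[Theorems 1.2 and 1.3]{HM}. Let $\mathcal Q$ be a Markov kernel, and let $\mathcal V\ge0$ satisfy $\mathcal{QV}\le\frac12\mathcal V+C_2$. Suppose that on $\{\mathcal V\le5C_2\}$, the measures $\mathcal Q(u,\cdot)$ dominate $c_2>0$ times a fixed probability. Then $\mathcal Q$ has an invariant probability $m$, with $\langle m,\mathcal V\rangle\le2C_2$, and
\[
|\mathcal Q^nf-\langle m,f\rangle|\le Ce^{-cn}(1+\mathcal V)\qquad\text{whenever }|f|\le\mathcal V .
\]
The constants depend only on $C_2$ and $c_2$.

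\begin{proof}[Proof of Proposition \ref{prop:gap}]
\emph{The length scale.} The inradius $r(s)$ of $\{g\le s\}$ is positive, concave and nondecreasing for $s>0$. Define $s$ by $qs\,r(s)^2=1$, and put $\ell=r(s)$. As $q\to\infty$, $s\to0$ and $\ell$ stays bounded. Let $v+\CB_\ell$ be a ball in $\{g\le s\}$. The Dirichlet problem in this ball gives $\mu\le C\ell^{-2}$, so $e^{\mu\ell^2}\le C_1$ for a constant $C_1$.

For a fixed $k\ge2$, and $q$ so large that $ks\le1$, let
\[
\Omega_k=\big\{u:\ u+\CB_{\ell/k}\subset\{g\le ks\}\big\}.
\]
These sets are convex, increase with $k$, and contain $v+\CB_{\ell/2}$. By the convexity of $g$ and condition (2), their diameter is at most $Ck\ell$. On $\{g\le ks\}$ we have $q(b-b_0)\le Ck\ell^{-2}$.

\emph{Killing outside the well.} We claim that
\begin{equation}\label{eqn:kill}
\lim_{k\to\infty}\limsup_{q\to\infty}\ \sup_{u\notin\Omega_k}\Pt^q_{\ell^2}1(u)=0 .
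\end{equation}
The strong Markov property at the hitting time of $\{g=2\}$ gives
\begin{equation}\label{eqn:far}
\sup_{\{g\ge2\}}\Pt^q_t1\le e^{-cqt}+\sup_{\{g=2\}}\Pt^q_{t/2}1 .
\end{equation}
Since $q\ell^2=1/s\to\infty$, it suffices to bound $\Pt^q_{\ell^2/2}1(u)$ for $u\notin\Omega_k$ with $g(u)\le2$. There is a point within distance $\ell/k$ of $u$ at which $g>ks$. By convexity, $g\ge ks$ on a half-space through this point, and there $q(b-b_0)\ge ck\ell^{-2}$. The process $(u_{\ell^2t}-u)/\ell$ is a Brownian motion with bounded drift until it leaves the unit ball. Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
\big(\Pt^q_{\ell^2/2}1(u)\big)^2\le C\,\E\exp\Big(-ck\int_0^{\min(1/2,\tau_1)}1\{B^1_t\ge1/k\}\,\rmd t\Big),
\]
where $B^1$ is the first coordinate of $B$, and $\tau_1$ is the exit time of $B$ from the unit ball. The right side tends to $0$ as $k\to\infty$, which proves \eqref{eqn:kill}.

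\emph{The eigenfunction.} At the maximum of a Dirichlet eigenfunction in a large ball, $q(b-b_0)\le\mu+1$. For large $q$ this point lies in $\{g\le1\}$. Passing to the limit as in Lemma \ref{lem:basic}, we obtain $\phi>0$ with $\max\phi=1$ and $S_q(t)\phi=\phi$. In particular
\begin{equation}\label{eqn:phiP}
\phi\le S_q(\ell^2)1\le C_1\Pt^q_{\ell^2}1 .
\end{equation}
By \eqref{eqn:kill}, there is $k_0$ such that $S_q(\ell^2)1\le\frac12$ outside $\Omega_{k_0}$ for large $q$. So the maximum of $\phi$ lies in $\Omega_{k_0}$. Harnack's inequality at scale $\ell/k$ gives $\phi\ge c_k$ on $\Omega_k$ for every $k\ge k_0$, with $c_k$ independent of $q$.

\emph{The gap.} Let $\mathcal Qf=\phi^{-1}S_q(\ell^2)(\phi f)$ and $\mathcal V=1/\phi$. Then $\mathcal{QV}\le\frac12\mathcal V+C_2$ with $C_2=C_1/c_{k_0}$. By \eqref{eqn:kill} and \eqref{eqn:phiP}, $\{\mathcal V\le5C_2\}\subset\Omega_k$ for some fixed $k\geq k_0$.

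For $u\in\Omega_k$, the convex hull of $u+\CB_{\ell/k}$ and $v+\CB_\ell$ lies in $\{g\le ks\}$. After rescaling by $\ell$, its diameter, the drift and the potential are bounded independently of $q$. The parabolic Harnack inequality shows that $\Pt^q_{\ell^2}(u,\cdot)$ has density at least $c\ell^{-d_u}$ on $v+\CB_{\ell/2}$. Since $\phi\ge c_k$ on this ball and $\phi(u)\le1$, the same holds for $\mathcal Q(u,\cdot)$.

Apply Harris' theorem to $f/\phi$ with $|f|\le1$, and multiply by $\phi$. This gives
\[
\big|S_q(n\ell^2)f-\langle m,f/\phi\rangle\phi\big|\le Ce^{-cn}.
\]
Set $\phi_q=\langle m,1/\phi\rangle\phi$ and $\nu_q=\phi_q^{-1}m$. For intermediate times use $\|S_q(t)\|\le C_1$ when $t\le\ell^2$. Since $\ell^{-2}\ge c\mu$, we obtain \eqref{eqn:gap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
\emph{The bound $O(1/q)$.} The kernel $\Pt^z_t$ is holomorphic in $\operatorname{Re}z>0$, with norm at most $1$. So for $a\le\frac12$ it differs from $\Pt^q_t$ by at most $Ca$ on the disc $|z-q|\le aq$.

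Fix a large $q$ and a time $\tau$ with $\frac12\le\mu(q)\tau\le1$. By \eqref{eqn:gap}, $S_q(\tau)$ has the simple eigenvalue $1$. Its resolvent is bounded, uniformly in $q$, outside the union of a small fixed disc around $1$ and the disc of radius $e^{-c_0\mu(q)\tau/2}$ around $0$. For a small fixed $a$, a Neumann series gives the same bound for $e^{\mu(q)\tau}\Pt_\tau^z$ when $|z-q|\le aq$. Contour integrals over the two circles extend $\Pi_z$ and $\mu(z)$ holomorphically to this disc. For real $z$ they agree with their earlier definitions, since they belong to the eigenvalue of largest modulus. With $E_z(t)=e^{\mu(z)t}\Pt^z_t(1-\Pi_z)$ and $a$ small, we get
\begin{equation}\label{eqn:disc}
\|\Pi_z-\Pi_q\|\le\tfrac12,\qquad|\mu(z)-\mu(q)|\le\tfrac14c_0\mu(q),\qquad\|E_z(t)\|\le Ce^{-c_0\mu(q)t/4}.
\end{equation}
Also $\phi_z=\Pi_z1$ and $\nu_z=\nu_q\Pi_z/\langle\nu_q,\Pi_z1\rangle$. Cauchy's estimates give $\varepsilon(q)=O(1/q)$ and $\lambda''=\mu''=O(\mu/q^2)$.

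\emph{The bound $o(\mu/q)$.} This follows at once if $\mu$ is unbounded. Otherwise we take the fixed time $\tau=1/\mu(\infty)$. Let $\Pt^\infty_t$ be the semigroup killed on leaving $\{g=0\}$. For $t>0$, the continuous functions $\Pt^q_t1$ decrease to $\Pt^\infty_t1$. The limit is upper semicontinuous, and it is continuous in the interior of $\{g=0\}$. It vanishes elsewhere, because the process immediately crosses a supporting hyperplane. So it is continuous. Dini's theorem and \eqref{eqn:far} show that the convergence is uniform. Hence
\[
\|\Pt^z_t-\Pt^\infty_t\|\le\|\Pt_t^{\operatorname{Re}z}1-\Pt^\infty_t1\|\to0\qquad\text{as }\operatorname{Re}z\to\infty .
\]
By the contour integrals, the oscillations of $\Pi_z$, $\nu_z$, $\mu(z)$ and $E_z(t)$ on the disc tend to $0$ as $q\to\infty$, for each $t>0$. Cauchy's estimates and dominated convergence, using \eqref{eqn:disc}, give $\varepsilon(q)=o(1/q)$.

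\emph{The integral.} Let $J$ be an interval, possibly infinite, with a large left endpoint $p$, on which $\mu\le(1+c_0/2)\mu(p)$. We show that $\int_J\|\partial_q\nu_q\|\,\rmd q\le C$, with $C$ independent of $J$. A half-line is covered by consecutive such intervals along which $\mu(p)$ grows geometrically, so this proves \eqref{eqn:summable}.

Fix $t=k/\mu(p)$, where $C_0e^{-c_0k/2}\le\frac12$. Then $\|E_q(t)\|\le\frac12$ and $e^{\mu(q)t}\le C$ for $q\in J$. Differentiate $\nu_qS_q(t)=\nu_q$ and apply $1-\Pi_q$:
\[
(\partial_q\nu_q)(1-\Pi_q)(1-E_q(t))=e^{\mu(q)t}\,\nu_q(\partial_q\Pt^q_t)(1-\Pi_q).
\]
The measure $\partial_q\nu_q$ has total mass zero, so $\|\partial_q\nu_q\|\le2\|(\partial_q\nu_q)(1-\Pi_q)\|$. The kernel $-\partial_q\Pt^q_t$ is positive. Therefore
\begin{equation}\label{eqn:dnu}
\|\partial_q\nu_q\|\le C\langle\nu_q,-\partial_q\Pt^q_t1\rangle .
\end{equation}

Let $|E_p(t)|$ be the total variation kernel of $E_p(t)$, and let $\mathcal K=e^{c_0k/2}|E_p(t)|$, so that $\|\mathcal K\|\le\frac12$. For $q\in J$ we have $\Pt^q_t\le\Pt^p_t$, and hence
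\[
\nu_q=\nu_qS_q(t)\le e^{c_0k/2}\nu_qS_p(t)\le C\nu_p+\nu_q\mathcal K .
\]
Iterating, $\nu_q\le\bar\nu:=C\nu_p\sum_{j\ge0}\mathcal K^j$. This measure has bounded mass and does not depend on $q$. Replacing $\nu_q$ by $\bar\nu$ in \eqref{eqn:dnu} and integrating gives
\[
\int_J\|\partial_q\nu_q\|\,\rmd q\le C\langle\bar\nu,\Pt^p_t1\rangle\le C.\qedhere
\]
\end{proof}

\subsection{Verification of the simplified setting}
\begin{proof}[Proof of Theorem \ref{thm:simple}]
Part i) is Proposition \ref{prop:poly}. In that case $q(x)\to p_*$, so $I(x)\sim p_*\log x\sim G(x)$. Parts iii) and iv) follow from Theorems \ref{thm:log} and \ref{thm:exact}.

If $b\ge0$ is differentiable at a zero, ii) follows from Lemma \ref{lem:basic} 3) and Theorem \ref{thm:log} 2). If $b_0>0$, the essential supremum of $V$ is $1/(2b_0)$, because $u_t$ can stay in $\{b<b_0+\epsilon\}$ for an arbitrarily long time. Hence $G(x)\sim b_0x^2$. A test function supported in that set gives $\lambda(q)\sim b_0q$, so $I(x)\sim b_0x^2$ as well.

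It remains to show $G\asymp I$ for every $b\ge0$. Each $T_q$ is a positive self-adjoint contraction in $L^2(\pi)$, so $D_n\le1$. For $k\le n$ we have $\CR_{2k}\ge\CR_{2n}$ as kernels, and $\lambda(2k)\ge\frac kn\lambda(2n)$. Thus
\[
D_n\ge\frac{n!}{n^n}\langle\pi,T_{2n}^n1\rangle\ge e^{-n}\langle\pi,\varphi_{2n}\rangle^2 .
\]
The normalized ground state $f=\varphi_{2n}\sqrt\pi$ of $\widehat H_{2n}$ satisfies $\int(f'^2+\gamma^2u^2f^2)\le2\lambda(2n)+\gamma\le Cn$. So $\sup f\le Cn^{1/4}$, and at least half of $\int f^2$ comes from $|u|\le C\sqrt n$. It follows that $\langle\pi,\varphi_{2n}\rangle=\int f\sqrt\pi\ge e^{-Cn}$. Hence $\log D_n=O(n)$, and Lemma \ref{lem:transfer} applies.
\end{proof}

\end{document}
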